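\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ro}{\mathsf{P}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\si}{\sigma}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\title[Killing scales in arbitrary rank]{Killing scales in arbitrary rank: Einstein scales and obstructions to existence}
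\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric in a conformal class is a Killing scale for a conformal Killing tensor if it has a Killing tensor with that trace-free part. In rank two and on conformally flat manifolds, Gover, Kress and Leistner characterised the Einstein Killing scales of non-zero scalar curvature by an algebraic tractor equation. We prove that the analogous equation characterises all Einstein Killing scales, including the Ricci-flat ones, in every rank. This holds on conformally flat manifolds, and also for normal conformal Killing tensors on arbitrary Riemannian conformal manifolds. We then drop the Einstein condition. In dimension at least three and rank at least two, a generic conformal Killing tensor of flat space has no Killing scale on any open set. In rank at least three, a smooth limit of Killing scales need not be a Killing scale, so that, unlike in rank two, no system of differential equations characterises them.
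\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor $r_{a_1\ldots a_\ell}$ on a pseudo-Riemannian manifold $(M,g)$ is a {\em Killing tensor} if
\begin{equation}\label{Kt}
\nabla_{(a_0}r_{a_1\ldots a_\ell)}=0.
\end{equation}
These tensors are the first integrals of the geodesic flow that are homogeneous polynomials in the momenta, and they underlie separation of variables and superintegrability. A trace-free symmetric tensor $k$ is a {\em conformal Killing tensor} if it satisfies \eqref{Kt} up to trace terms. This condition depends only on the conformal class $\cc$ of $g$, and it holds for the trace-free part of any Killing tensor of any metric in $\cc$. Following \cite{GKL}, we call $g\in\cc$ a {\em Killing scale} for $k$ if $k$ is the trace-free part of a Killing tensor of $g$. Throughout, $M$ is connected and of dimension $n\ge3$. We consider two questions.

\medskip
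\noindent{\em Question 1:} Which metrics in $\cc$ are Killing scales for a given $k$?

\medskip
\noindent{\em Question 2:} Does a given $k$ have a Killing scale at all, at least locally?

\medskip
For Einstein metrics, Question 1 is naturally treated with tractor calculus. Such a metric corresponds to a parallel standard tractor $I$, and $\iota:=I^AI_A$ vanishes exactly when the metric is Ricci-flat. The tensor $k$ is {\em normal} if it is the top slot of a parallel tractor $W_{A_1B_1\ldots A_\ell B_\ell}$, its {\em full prolongation}, which we regard as a symmetric $\ell$-linear form on tractor bivectors. On a conformally flat manifold every $k$ is normal. The relevant equation is
\begin{equation}\label{main}
W(I\wedge A,\omega_2,\ldots,\omega_\ell)=0\quad\text{for all tractors $A$ and all }\omega_i\in\Lambda^2I^\perp .
\end{equation}
For $\ell=2$ it reads $I^AW_{AB[CD}I_{E]}=0$. Gover, Kress and Leistner \cite[Theorem 1.3]{GKL} proved that it characterises the Einstein Killing scales when $\ell=2$, $\iota\ne0$ and $\cc$ is conformally flat.

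The closest later work is that of Goodwin, Gover and Leistner \cite{GGL}, which is applied to superintegrable systems in \cite{GGK}. In rank two they allow $\iota=0$ and normal tensors on curved manifolds, and they also give a differential equation that characterises arbitrary local Killing scales. In higher rank they introduce equation \eqref{main} and, assuming $\iota\neq 0$, prove that it is sufficient for normal tensors and necessary on conformally flat manifolds. For metrics of constant curvature they also have a differential criterion, given by the generalised Calabi operator. These results do not decide, for $\ell\ge3$, whether \eqref{main} is the right condition when $\iota=0$, or whether it is necessary in the presence of curvature. In Section~\ref{ein-sec} we prove the following.

\begin{theorem}\label{theoA}
Let $(M,\cc)$ be conformally flat of any signature, or an arbitrary conformal manifold of Riemannian signature. Let $k$ be a normal conformal Killing tensor of rank $\ell\ge2$ with full prolongation $W$, and let $g\in\cc$ be an Einstein metric, possibly Ricci-flat, with scale tractor $I$. Then the following are equivalent:
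\begin{enumerate}[(i)]
\item $g$ is a Killing scale for $k$ on some non-empty open set;
\item $g$ is a Killing scale for $k$ on every simply connected open set;
\item equation \eqref{main} holds.
\end{enumerate}
If $\iota\neq0$, these conditions hold if and only if $W$ is fixed by the reflection along $I$, and then $g$ is a Killing scale on all of $M$.
\end{theorem}

The difficulty in the curved case is that the Killing tensor in (i) is not assumed to come from a parallel tractor. We use holonomy to reduce to warped products, and there we continue all Killing tensors to complex values of the warping coordinate.

Section~\ref{gen-sec} concerns Question 2. A conformal Killing vector has a Killing scale wherever its length is non-zero, see \cite{GKL}. In every higher rank the generic behaviour is the opposite one, even when all smooth metrics in $\cc$ are admitted.

\begin{theorem}\label{theoB}
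Let $(M,\cc)$ be simply connected and conformally flat, of any signature, and let $\ell\ge2$. On the finite-dimensional space of conformal Killing tensors of rank $\ell$ there is a non-zero polynomial $\Delta$ with the following property: if $\Delta(k)\ne0$, then $k$ has no Killing scale on any non-empty open subset of $M$.
\end{theorem}

Kruglikov and Matveev \cite{KM} showed that a generic metric has no non-trivial Killing tensors. Here it is the tensor that is generic, and the metric may be chosen to suit it. We show that a Killing scale forces the existence of a special hypersurface in the complex quadric, and that generically there is none. The idea of combining the involutivity of characteristic varieties with a genericity argument is borrowed from work of Bernstein and Lunts \cite{BL} on a different problem.

Finally, in Section~\ref{lim-sec} we return to Question 1 for arbitrary scales.

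\begin{theorem}\label{theoC}
Let $n\ge3$ and $\ell\ge3$. On a ball in Euclidean $\rr^n$ there are a conformal Killing tensor $k$ of rank $\ell$ and metrics $g_t=V_t\,|dx|^2$, $|t|<1$, with $V_t(x)$ analytic in $(t,x)$, such that $g_t$ is a Killing scale for $k$ when $t\ne0$, while $g_0$ is not a Killing scale for $k$ on any non-empty open set.
\end{theorem}

The solutions of any system of equations $\Phi(x,j^N_xV)=0$ with continuous $\Phi$ form a closed set in the $C^\infty$-topology. Hence the rank two equation of \cite{GGL} for arbitrary scales has no analogue in any higher rank, even on flat space.

We do not settle the equivalence in Theorem~\ref{theoA} for $\ell\geq 3$ on curved manifolds of indefinite signature, and we make no claim about Einstein Killing scales of tensors that are not normal.

\section{Killing tensors and conformal tractors}\label{back-sec}

This section fixes notation and collects the standard results that we need. For tractor calculus we follow \cite{BEG,GKL}.

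\subsection{Notation and conventions}
After raising indices, we regard symmetric tensors as functions on $T^*M$ that are homogeneous polynomials in the momentum $p$. The Poisson bracket is
\[
\{F,G\}=\partial_pF\cdot\partial_xG-\partial_xF\cdot\partial_pG .
\]
For a metric $g$ put $L=g^{ab}p_ap_b$. Then $r$ is Killing if and only if $\{L,r\}=0$, and a trace-free $k$ is conformal Killing if and only if $\{L,k\}=qL$ for some symmetric tensor $q$. The trace-free part of $r$ is the unique trace-free tensor congruent to $r$ modulo $L$, and it depends only on $\cc$. Since $n\ge3$, the polynomial $L$ is irreducible over $\C$ in each fibre. Thus two tensors have the same trace-free part if and only if they agree on complex null covectors. We use two classical facts.
\begin{enumerate}
\item[(K1)] On a space of constant curvature, each Killing tensor is locally a polynomial in Killing vectors \cite{Thompson}.
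\item[(K2)] Killing tensors of a given rank correspond to the parallel sections of a connection on a bundle of finite rank, and this connection is analytic if $g$ is \cite[Section 3]{KM}. So they form a finite-dimensional space, and on a simply connected analytic manifold each germ of a Killing tensor extends to a global analytic Killing tensor.
\end{enumerate}

\subsection{The tractor connection and Einstein scales}
A metric $g\in\cc$, which we also use to trivialise densities, splits the standard tractor bundle as $\rr Y\oplus Z(T^*M)\oplus\rr X$, where $Z(p)=Z^ap_a$. The tractors $X$ and $Y$ are null and orthogonal to all $Z(p)$, and $\langle X,Y\rangle=1$, $\langle Z(p),Z(p)\rangle=L(p)$. With $\ro_{ab}$ the Schouten tensor and $\sJ$ its trace, the tractor connection is
\begin{equation}\label{conn}
\nabla_aX=Z_a,\qquad \nabla_aZ_b=-\ro_{ab}X-g_{ab}Y,\qquad\nabla_aY=\ro_a{}^bZ_b .
\end{equation}
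Its curvature annihilates $X$. Its parallel sections are the tractors
\begin{equation}\label{par}
I=\si Y+Z(d\si)+\rho X\quad\text{with}\quad\nabla_a\nabla_b\si+\si\ro_{ab}+\rho g_{ab}=0.
\end{equation}
Where $\si\neq0$ this says that $\si^{-2}g$ is Einstein, and $I$ is called its {\em scale tractor}. In the splitting given by the Einstein metric itself, $I=Y+\frac\iota2X$ and $\ro_{ab}=-\frac\iota2g_{ab}$.

The bivector $X\wedge Z(p)$ does not depend on the choice of $g$. Along a geodesic $\gamma$ of $g$ with momentum $p$, \eqref{conn} gives
\begin{equation}\label{geod}
\nabla_{\dot\gamma}\big(X\wedge Z(p)\big)=-L(p)\,X\wedge Y .
\end{equation}

\subsection{The full prolongation}
Let $\V$ be a fibre of the standard tractor bundle. Let $\mathcal N\subset\Lambda^2\V_\C$ be the cone of bivectors $B\wedge C$ for which $B$ and $C$ span a totally null subspace. Its elements satisfy
\begin{equation}\label{rel}
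\omega_{AC}\,\omega_B{}^C=0,\qquad\omega_{[AB}\,\omega_{CD]}=0 .
\end{equation}
Let $\fW_\ell\subset S^\ell\Lambda^2\V$ be the space of totally trace-free tensors whose Young diagram has two rows of length $\ell$, so that $\fW_2$ consists of the Weyl tensors. It is an irreducible $\mathrm O(\V)$-module, it is non-degenerate for the induced inner product, and its complexification is spanned by the powers $\omega^\ell$ with $\omega\in\mathcal N$.

We write $R(\omega)=\langle R,\omega^\ell\rangle$ for $R\in S^\ell\Lambda^2\V$. This polynomial vanishes on $\mathcal N$ exactly when $R\perp\fW_\ell$. Hence $\fW=\bigoplus_\ell\fW_\ell$ is the algebra of real polynomials restricted to $\mathcal N$. It is generated by $\fW_1=\Lambda^2\V$, and in terms of its product
\begin{equation}\label{pair}
W(\omega_1,\ldots,\omega_\ell)=\langle W,\omega_1\cdots\omega_\ell\rangle,\qquad W\in\fW_\ell .
\end{equation}

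The {\em top slot} of a section $W$ of the tractor bundle with fibre $\fW_\ell$ is the trace-free tensor
\[
k(p)=W\big(X\wedge Z(p)\big).
\]
If $W$ is parallel, then $k$ is conformal Killing by \eqref{geod}, and these are the normal conformal Killing tensors. From the BGG machinery \cite{CSS}, see also \cite{Eastwood}, we take two facts. A parallel $W$ is determined by its top slot on any non-empty open set, and on a conformally flat manifold every conformal Killing tensor is normal.

\section{Einstein Killing scales}\label{ein-sec}

\subsection{The algebraic equation}
Fix a non-zero $I\in\V$ and consider the subspaces
\[
\fk=\Lambda^2I^\perp,\qquad \fm=I\wedge\V
\]
of $\fW_1$. Products of subspaces denote linear spans of products in $\fW$. By \eqref{pair}, equation \eqref{main} says that $W\perp\fm\,\fk^{\ell-1}$.

If $\iota\ne0$, let $\theta$ be the reflection along $I$. If $\iota=0$, choose a null $J$ with $\langle I,J\rangle\ne0$, and let $\theta$ be the reflection along any non-null vector in the span of $I$ and $J$. In that case we also grade $\V$, and hence $\fW_\ell$, by giving $I$, $\{I,J\}^\perp$ and $J$ the weights $1$, $0$ and $-1$. We write $W^{(i)}$ for the component of $W$ of weight $i$.

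\begin{lemma}\label{alg}
For $W\in\fW_\ell$ the following are equivalent:
\begin{enumerate}[(a)]
\item $W$ satisfies \eqref{main};
\item $W\in\fk^\ell$;
\item $\theta W=W$ in the case $\iota\ne0$; and $W^{(i)}=0$ for all $i<0$ and $\theta W^{(0)}=W^{(0)}$ in the case $\iota=0$.
\end{enumerate}
When $\iota=0$, all choices of $\theta$ act in the same way in weight zero.
\end{lemma}

For $\iota\ne0$ this is in substance known, from \cite{GGL} and from the shared nilpotent orbits of $\mathfrak{so}_{n+2}$ and $\mathfrak{so}_{n+1}$ in \cite{BK}.

\begin{proof}
Let $\iota\ne0$. Then $\fW_1=\fk\oplus\fm$, and $\theta$ is $+1$ on $\fk$ and $-1$ on $\fm$. The first relation in \eqref{rel}, with both free indices in $I^\perp$, shows that $\fm^2\subset\fk^2$. Hence $\fW_\ell=\fk^\ell\oplus\fm\,\fk^{\ell-1}$. This is the decomposition into the eigenspaces of the isometric involution $\theta$, so it is orthogonal, and the claim follows.

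Let $\iota=0$. Normalise $\langle I,J\rangle=1$ and take a basis $e_a$ of $\{I,J\}^\perp$. The algebra $\fW$ is generated by the functions
\[
T_a=\omega(I,e_a),\quad \Omega_{ab}=\omega(e_a,e_b),\quad D=\omega(I,J),\quad S_a=\omega(J,e_a),
\]
of weights $1,0,0,-1$. The space $\fk$ is spanned by the $T_a$ and $\Omega_{ab}$, and $\fm$ by the $T_a$ and $D$. From \eqref{rel} we get
\[
2T_aS_b=D\,\Omega_{ab}-\Omega_{ac}\Omega_b{}^c,\qquad DT_a=\Omega_a{}^cT_c,\qquad D^2=-\tfrac12\Omega_{ab}\Omega^{ab}.
\]
In a monomial of weight $i\ge0$, the first relation removes all factors $S_a$. If $i>0$, the second then removes all factors $D$. If $i=0$, the third leaves at most one factor $D$.

Now $\theta$ fixes $\Omega_{ab}$ and reverses $D$. So its eigenspaces $\fW^{+}$ and $\fW^{-}$ in weight zero are spanned by the monomials of the form $\Omega^\ell$ and $D\Omega^{\ell-1}$, respectively. Writing $\fW^{>}$ for the part of $\fW_\ell$ of positive weight, we have shown that
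\[
\fk^\ell=\fW^{>}\oplus\fW^{+},\qquad\fm\,\fk^{\ell-1}=\fW^{>}\oplus\fW^{-}.
\]
The inner product pairs weight $i$ non-degenerately with weight $-i$ and with no other weight, and $\fW^+\perp\fW^-$. Therefore each of these two spaces is the orthogonal space of the other.
\end{proof}

\subsection{Killing tensors from parallel tractors}
From now on $I$ is the scale tractor of an Einstein metric $g$, and $k$ is normal with full prolongation $W$. As $I$ and $W$ are parallel, \eqref{main} holds everywhere once it holds at one point.

Let $\fK_\ell$ be the space of functions $(B,C)\mapsto R(B\wedge C)$ on $\V\times\V$ with $R\in S^\ell\fk$. Restriction to $\mathcal N$ is a surjection
\[
\phi:\fK_\ell\longrightarrow\fk^\ell,
\]
equivariant under the stabiliser of $I$. The next lemma is the mechanism used in \cite{GKL,GGL}.

\begin{lemma}\label{lift}
If $R$ is a parallel section of the bundle with fibre $\fK_\ell$, then $r(p)=R(X\wedge Z(p))$ is a Killing tensor of $g$, and its trace-free part is the top slot of $\phi(R)$. In particular, $g$ is a Killing scale for $k$ on a connected open set $U$ if $W=\phi(R)$ for some $R\in\fK_\ell$ fixed by the tractor holonomy group of $U$.
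\end{lemma}

\begin{proof}
Since $X\wedge Y=X\wedge I$, equation \eqref{geod} shows that $X\wedge Z(p)$ is parallel modulo $I\wedge\V$ along geodesics of $g$. As $I\wedge\V\perp\fk$, the function $r$ is constant along them. For complex null $p$ we have $X\wedge Z(p)\in\mathcal N$, so $r$ agrees with the top slot of $\phi(R)$ on such $p$.
\end{proof}

If $\iota\ne0$, the stabiliser $\mathrm O(I^\perp)$ of $I$ acts completely reducibly, and so $\phi$ has an equivariant right inverse. With Lemmas \ref{alg} and \ref{lift} we recover the following result of \cite{GGL}, valid in any signature:
\begin{equation}\label{suff}
\text{if $\iota\ne0$ and \eqref{main} holds, then $g$ is a Killing scale for $k$ on $M$.}
\end{equation}

\begin{proposition}\label{flat}
Theorem~\ref{theoA} holds on conformally flat manifolds.
\end{proposition}

\begin{proof}
A simply connected open set has trivial tractor holonomy, so (iii) implies (ii) by Lemmas~\ref{alg} and \ref{lift}. Clearly (ii) implies (i). Assume (i), and work on a small ball where there is a Killing tensor $r$ with trace-free part $k$. The parallel sections of $\Lambda^2I^\perp$ give $\binom{n+1}2$ independent Killing vectors, and thus all of them. As $g$ has constant curvature, (K1) shows that $r$ arises from a parallel $R$ as in Lemma~\ref{lift}. Then $W$ and $\phi(R)$ have the same top slot, so $W=\phi(R)\in\fk^\ell$, and (iii) follows from Lemma~\ref{alg}. The last sentence of the theorem follows from Lemma~\ref{alg} and \eqref{suff}.
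\end{proof}

\subsection{Manifolds with a second Einstein scale}
We turn to the curved case. On a warped product, the dependence of a Killing tensor on the warping coordinate can be found without any knowledge of the fibre.

\begin{lemma}\label{warp}
Let $g=\si(s)^{-2}(ds^2+h)$ on the product of an interval with a manifold $(\Sigma,h)$. Let $\mathcal F$ be the smallest vector space of functions of $s$ that contains the constants and, with each $f$, all primitives of $\si f$ and of $\si\si'f$. Then every Killing tensor of $g$ is a finite sum of terms $f(s)\,(\si p_s)^j\,a$, where $f\in\mathcal F$ and $a$ is a symmetric tensor on $\Sigma$.
\end{lemma}

\begin{proof}
Put $\eta=\si p_s$ and $L_h=h^{ij}p_ip_j$, so that $L=\eta^2+\si^2L_h$. Write $r=\sum_{j=0}^\ell\eta^jr_j$, with $s$-dependent tensors $r_j$ on $\Sigma$. Then
\[
\{L,r\}=\sum_j\Big(2\si\eta^{j+1}r_j'-2j\si^2\si'\eta^{j-1}L_hr_j+\si^2\eta^j\{L_h,r_j\}\Big).
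\]
If this vanishes, the coefficient of $\eta^{j+1}$ gives
\[
r_j'=(j+2)\si\si'L_h\,r_{j+2}-\tfrac12\si\{L_h,r_{j+1}\},\qquad0\le j\le\ell,
\]
where $r_{\ell+1}=r_{\ell+2}=0$. The claim follows by downward induction on $j$.
\end{proof}

\begin{proposition}\label{second}
Let $g$ be a Riemannian Einstein metric and a Killing scale for $k$. Suppose that there is a parallel tractor $J\notin\rr I$, and that $\langle I,J\rangle\ne0$ if $\iota=0$. Then \eqref{main} holds.
\end{proposition}

\begin{proof}
By \eqref{par}, in the scale $g$ the function $\tau=\langle X,J\rangle$ is non-constant and its Hessian is a multiple of $g$. If $\iota=0$, the Hessian is $-\langle I,J\rangle g$. By Brinkmann's theorem \cite{Brinkmann}, near a point where $d\tau\ne0$ we have $\tau=\tau(t)$ and $g=dt^2+\dot\tau(t)^2h$. After a change of variable,
\[
g=\si(s)^{-2}\bar g,\qquad \bar g=ds^2+h,
\]
with $\si=1/|\dot\tau|$. If $\iota=0$, then $\si$ is non-constant. We work on such a product neighbourhood, in the splitting given by $\bar g$, and put $N=Z(ds)$.

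The Schouten tensor of $\bar g$ is independent of $s$ and satisfies $\ro(\partial_s,\cdot)=-\frac\epsilon2ds$, where $\epsilon=\frac{2\sJ}{n-2}$. The trace of \eqref{par} along $\Sigma$ gives $\rho=-\frac\epsilon2\si$. Hence $\ro=\frac\epsilon2(h-ds^2)$ and
\begin{equation}\label{Iform}
\si''=\epsilon\si,\qquad I=\si Y+\si'N-\tfrac\epsilon2\si X,\qquad\iota=(\si')^2-\epsilon\si^2 .
\end{equation}
In particular $\epsilon$ is constant. Along an $s$-line we trivialise the tractor bundle by parallel transport. By \eqref{conn}, $Z(p_\Sigma)$ is then constant for $p_\Sigma\in T^*\Sigma$, and
\begin{equation}\label{ode}
X'=N,\qquad N'=\tfrac\epsilon2X-Y,\qquad Y'=-\tfrac\epsilon2N .
\end{equation}
Moreover $W$ is constant, and
\begin{equation}\label{kline}
k(s,p_s,p_\Sigma)=W\big(X(s)\wedge(p_sN(s)+Z(p_\Sigma))\big).
\end{equation}
Let $r$ be a Killing tensor of $g$ with trace-free part $k$. Note that the projection to trace-free parts is independent of $s$ and commutes with $p_s\mapsto-p_s$.

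{\em The case $\iota\ne0$.} The functions $\si,X,N,Y$ solve linear equations with constant coefficients. So they extend to entire functions of $s$, and the above identities persist. Since $\iota\ne0$, either $\si$ is affine and non-constant, or $\si=ae^{\nu s}+be^{-\nu s}$ with $\nu ab\ne0$. In both cases $\si$ has a zero $s_0\in\C$ and is odd about $s_0$. It follows inductively that each $f\in\mathcal F$ is entire and even about $s_0$. By Lemma~\ref{warp}, $r$ is invariant under $(s,p_s)\mapsto(2s_0-s,-p_s)$, and so is $k$.

On the other hand, $I=\si'(s_0)N(s_0)$ by \eqref{Iform}. Thus the reflection $\theta$ reverses $N(s_0)$ and fixes $X(s_0)$, $Y(s_0)$ and $Z(p_\Sigma)$. Uniqueness for \eqref{ode} yields
\[
\theta X(s)=X(2s_0-s),\qquad\theta N(s)=-N(2s_0-s).
\]
By \eqref{kline}, the top slot of the parallel tractor $\theta W$ is $k(2s_0-s,-p_s,p_\Sigma)$, which equals $k$. Hence $\theta W=W$, and Lemma~\ref{alg} applies.

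{\em The case $\iota=0$.} Now $\si$ is a non-constant exponential. After a constant rescaling of $\bar g$ and an affine change of $s$, we have $\epsilon=1$ and $\si=e^s$. By \eqref{par} both tractors
\[
I_\pm=e^{\pm s}\big(Y\pm N-\tfrac12X\big)
\]
are parallel. They are null, with $I_+=I$ and $\langle I_+,I_-\rangle=-2$. We use this pair to define the weights, so that each $W^{(i)}$ is parallel. By \eqref{ode} the vector $E_0=Y+\frac12X$ is constant along $s$-lines. It is orthogonal to $I_\pm$, and
\[
X=E_0-\tfrac12\big(e^{-s}I_++e^sI_-\big),\qquad N=\tfrac12\big(e^{-s}I_+-e^sI_-\big).
\]
It follows from \eqref{kline} that the top slot of $W^{(i)}$ is $e^{is}k_i$, where the integer $i$ is the weight and $k_i$ is independent of $s$.

Each $f\in\mathcal F$ is a polynomial in $e^s$. By Lemma~\ref{warp}, $r$ is therefore a polynomial in $e^s$ whose constant term does not involve $p_s$. So $k_i=0$ for $i<0$, and $k_0$ is even in $p_s$. The first statement gives $W^{(i)}=0$ for $i<0$. To use the second, note that at each point we may compute $\theta W^{(0)}$ with the reflection along $N$, because $N$ lies in the span of $I_\pm$. So the parallel tractor $\theta W^{(0)}$ has top slot $k_0(-p_s,p_\Sigma)=k_0$. Hence $\theta W^{(0)}=W^{(0)}$, and Lemma~\ref{alg} applies.
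\end{proof}

\subsection{The remaining holonomy groups}
It remains to treat the manifolds without such a tractor $J$. The holonomy analysis below follows the lines of \cite{Armstrong}. We use that Riemannian Einstein metrics are analytic \cite[Theorem 5.26]{Besse}, so that holonomy algebras can be computed on arbitrarily small open sets. We also use the local de Rham--Wu theorem \cite{Wu}: an orthogonal decomposition of the holonomy representation into non-degenerate invariant subspaces comes from a local product decomposition.

Finally, if a Ricci-flat metric of dimension at least two has irreducible restricted holonomy group, then in Riemannian signature this group is one of
\begin{equation}\label{berger}
\mathrm{SO}(m)\ (m\ge4),\quad\mathrm{SU}(m)\ (m\ge2),\quad\mathrm{Sp}(m),\quad\mathrm G_2,\quad\mathrm{Spin}(7),
\end{equation}
see \cite[Chapter 10]{Besse}, and in Lorentzian signature it is $\mathrm{SO}_0(m-1,1)$ with $m\ge4$, see \cite{DO}.

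\begin{lemma}\label{hol}
Let $g$ be a Riemannian Einstein metric on a simply connected manifold, let $H$ be its tractor holonomy group, and let $W\in\fW_\ell$ be fixed by $H$.
\begin{enumerate}[(a)]
\item If $\iota\ne0$ and $H$ fixes no vector outside $\rr I$, then $\theta W=W$.
\item If $\iota=0$ and $H$ fixes no vector outside $I^\perp$, then $W=\phi(R)$ for some $R\in\fK_\ell$ fixed by $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bundle $I^\perp$ is spanned by the $Z_a$ and $E=X-\iota^{-1}I$, and
\[
\langle E,E\rangle=-\iota^{-1},\qquad\nabla_aE=Z_a,\qquad\nabla_aZ_b=\iota g_{ab}E.
\]
So $H$, acting on $I^\perp$, is the holonomy group of the Ricci-flat cone $-\iota^{-1}d\varrho^2+\varrho^2g$. This cone is Riemannian, or it is Lorentzian with $E$ timelike.

A degenerate invariant subspace of $I^\perp$ would give a parallel null line subbundle. This subbundle is nowhere orthogonal to $E$, and the curvature is skew and annihilates $E$. So the subbundle would be flat and have a parallel section, contrary to the assumption. Hence $I^\perp$ is an orthogonal sum of irreducible subspaces, none of which is a line, and $H$ is the corresponding product of groups from the above list.

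For each of these groups there is a non-empty open set of pairs of vectors $(B,C)$ such that some group element maps $(B,C)$ to $(-B,-C)$. For the orthogonal groups, take pairs that span a spacelike plane and rotate this plane by $\pi$. For $\mathrm{SU}(m)$, take $-1$ on a complex two-plane containing the pair and $+1$ on its complement. The groups $\mathrm{Sp}(m)$ and $\mathrm{Spin}(7)$ contain $-1$, and $\mathrm G_2$ is transitive on orthonormal pairs. The property passes to products. Since $H$ fixes $I$, for each pair $(B,C)$ in a non-empty open subset of $\V\times\V$ some element of $H$ maps $(B,C)$ to $(-\theta B,-\theta C)$. Thus $W(\theta B\wedge\theta C)=W(B\wedge C)$ on this set and hence identically, which gives $\theta W=W$.

(b) The stabiliser of $I$ is the isometry group of the Euclidean space
\[
\mathbb E=\{B\in\V\mid\langle B,B\rangle=0,\ \langle I,B\rangle=1\}.
\]
The linear part of $H$ is its action on $I^\perp/\rr I$, and by \eqref{conn} this is the holonomy group of $g$. By \eqref{berger} it is semisimple or trivial. Let $\mathfrak t$ be the ideal of translations in the Lie algebra of $H$. If $\mathfrak t=0$, then $H$ is semisimple or trivial, so $I^\perp$ has an invariant complementary line, on which $H$ acts trivially. This is excluded, so $\mathfrak t\ne0$.

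We now work on $\mathbb E$, whose tractor bundle is trivial with fibre $\V$. Top slots identify $\fW_\ell$ equivariantly with the conformal Killing tensors of $\mathbb E$. Likewise, Lemma~\ref{lift} identifies $\fK_\ell$ with the Killing tensors of $\mathbb E$. Indeed, that map is onto by (K1), and it is injective because, modulo $I$, the bivectors $X\wedge Z(p)$ fill an open subset of the decomposable bivectors of $\V/\rr I$.

Choose Cartesian coordinates $(y,z)$ on $\mathbb E$ such that $\mathfrak t$ consists of the translations in $z$. The conformal Killing tensor $k_{\mathbb E}$ given by $W$ is $H$-invariant, and so is independent of $z$. Division by $L=|p_y|^2+|p_z|^2$ shows that each polynomial in $p$ is congruent modulo $L$ to a unique polynomial that is harmonic in $p_z$. Let $r$ be this representative of $k_{\mathbb E}$. It is $H$-invariant, because $H$ normalises $\mathfrak t$. The polynomial $\{L,r\}=2p_y\cdot\partial_yr$ is harmonic in $p_z$ and divisible by $L$, so it vanishes. Thus $r$ is an $H$-invariant Killing tensor with trace-free part $k_{\mathbb E}$, and it defines the required $R$.
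\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoA}]
By Proposition~\ref{flat} we may assume Riemannian signature. Clearly (ii) implies (i).

Assume (i), and restrict to a simply connected open set on which $g$ is a Killing scale. If it carries a tractor $J$ as in Proposition~\ref{second}, that proposition gives (iii). If not, Lemmas~\ref{hol} and \ref{alg} give (iii).

Assume (iii). If $\iota\ne0$, then \eqref{suff} gives (ii). Let $\iota=0$, and let $H$ be the tractor holonomy group of a simply connected open set. By Lemma~\ref{lift} it suffices to find an $H$-invariant $R$ with $\phi(R)=W$. If $H$ fixes no vector outside $I^\perp$, this is Lemma~\ref{hol}(b). Otherwise $H$ lies in the compact group $\mathrm O(n)$ that fixes $I$ and such a vector. Then $\phi$ has an $H$-equivariant right inverse, which we apply to $W\in\fk^\ell$.

The last sentence of the theorem follows from Lemma~\ref{alg} and \eqref{suff}.
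\end{proof}

\begin{remark}
Both outcomes occur on curved manifolds. On any Riemannian Ricci-flat cone, the trace-free part of the $\ell$th power of the Euler field is normal, with $W$ a multiple of $D^\ell$ in the notation of Lemma~\ref{alg}. The cone metric is therefore a local Killing scale for it exactly when $\ell$ is even.
\end{remark}

\section{Conformal Killing tensors without Killing scales}\label{gen-sec}

\subsection{The Bertrand--Darboux equation in arbitrary rank}
Let $k$ be a conformal Killing tensor of rank $\ell\ge2$. We first extract a linear necessary condition on its Killing scales. Let $\mathcal L\subset S^2TM$ be the line bundle spanned by the inverse metrics of $\cc$, and let $\mathcal S^j$ be the bundle of symmetric tensors of rank $j$ modulo multiples of $\mathcal L$. For a local generator $L$ of $\mathcal L$, with $\{L,k\}=qL$, we set
\[
\cB_k(V,\mu)=qV+\{k,V\}+\{L,\mu\}\mod L,
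\]
where $V$ is a function and $\mu$ is a section of $\mathcal S^{\ell-2}$. If $(L,V)$ is replaced by $(fL,fV)$, then $q$ becomes $q+f^{-1}\{f,k\}$ and the whole expression is multiplied by $f$. So we obtain a conformally invariant linear operator of first order,
\[
\cB_k:\Gamma(\mathcal L^*\oplus\mathcal S^{\ell-2})\longrightarrow\Gamma(\mathcal L^*\otimes\mathcal S^{\ell-1}).
\]
For $\ell=2$, eliminating $\mu$ from $\cB_k(V,\mu)=0$ gives the conformal Bertrand--Darboux equation.

\begin{lemma}\label{BD}
If the metric with inverse $V^{-1}L$ is a Killing scale for $k$, then $\cB_k(V,\mu)=0$ for some $\mu$.
\end{lemma}

\begin{proof}
Write the Killing tensor as $r=k+V^{-1}L\mu$. Then
\[
0=\{V^{-1}L,r\}=V^{-2}L\,\big(qV+\{k,V\}+\{L,\mu\}-V^{-1}L\{V,\mu\}\big).\qedhere
\]
\end{proof}

For a covector $\xi$ write $\partial_\xi=\xi_a\,\partial/\partial p_a$. The symbol of $\cB_k$ at $\xi$ is
\[
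(V,\mu)\longmapsto V\partial_\xi k+\mu\,\partial_\xi L\mod L .
\]
As $L$ is irreducible, for $\xi\ne0$ the symbol fails to be injective exactly when
\begin{equation}\label{char}
\partial_\xi k\ \text{ lies in the ideal }\ (L,\partial_\xi L).
\end{equation}
This condition depends only on $k$ modulo $L$. For $\ell=2$ it says that $\xi$ is an eigenvector of $k$.

\subsection{Characteristic hypersurfaces}
Let $(M,\cc)$ be simply connected and conformally flat, so that its conformal Killing tensors of rank $\ell$ form the space $\fW_\ell$. The developing map identifies small open subsets of $M$ with open sets of real points of the complex quadric $Q\subset\mathbb P(\V_\C)$. Each $k\in\fW_\ell^\C:=\fW_\ell\otimes\C$ is an algebraic conformal Killing tensor on $Q$, so $\cB_k$ is an algebraic differential operator on $Q$. Here $\mathcal L^*\cong\cO(-2)$, since the conformal metric of $Q$ is a section of $S^2T^*Q\otimes\cO(2)$.

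\begin{definition}
A {\em characteristic hypersurface} of $k$ is a non-empty, locally closed complex submanifold of $Q$ of codimension one whose non-zero conormal vectors all satisfy \eqref{char}.
\end{definition}

We use two results on a coherent algebraic $\cD$-module $\cM$ on $Q$. Its characteristic variety $\operatorname{Ch}\cM$ is a closed conic subvariety of $T^*Q$.
\begin{enumerate}
\item[(D1)] $\operatorname{Ch}\cM$ is coisotropic at its smooth points. This is the theorem of Sato--Kawai--Kashiwara and Gabber \cite{Gabber}, see \cite[Section 2.3]{HTT}.
\item[(D2)] Over an open set where $\operatorname{Ch}\cM$ lies in the zero section, $\cM$ is a vector bundle of finite rank with a flat connection \cite[Section 2.2]{HTT}.
\end{enumerate}

\begin{proposition}\label{hyp}
If $k\in\fW_\ell$ has a Killing scale on some non-empty open subset of $M$, then $k$ has a characteristic hypersurface.
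\end{proposition}

\begin{proof}
Let $\mathcal E_0$ and $\mathcal E_1$ be the source and target bundles of $\cB_k$ on $Q$, and let $\cM$ be the cokernel of the induced map $\cD\otimes\mathcal E_1^*\to\cD\otimes\mathcal E_0^*$. Solutions of $\cB_k(V,\mu)=0$ are the same as $\cD$-linear maps from $\cM$ to functions. Each non-zero covector in $\operatorname{Ch}\cM$ is one at which the symbol is not injective, and so satisfies \eqref{char}. Let $\pi:T^*Q\to Q$ be the projection, and let $\Gamma\subset Q$ be the image of these non-zero covectors. It is a closed subvariety, because $\operatorname{Ch}\cM$ is conic.

Suppose that $\Gamma$ is empty or has codimension at least two. Then $Q\setminus\Gamma$ is simply connected, as $Q$ is, and by (D2) $\cM$ is a flat vector bundle over it. Open sets of real points are Zariski dense in $Q$. So Lemma~\ref{BD} provides a smooth solution $(V,\mu)$ with $V\ne0$ on a real ball disjoint from $\Gamma$. This solution is a parallel section of the dual flat bundle over the ball. It is therefore the restriction of the holomorphic parallel section over $Q\setminus\Gamma$ that has the same value at one point. Thus $V$ extends holomorphically to $Q\setminus\Gamma$, and by Hartogs' theorem to $Q$. But $\cO(-2)$ has no non-zero global sections, a contradiction.

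Hence $\operatorname{Ch}\cM$ has an irreducible component $C$, not contained in the zero section, such that $\pi(C)$ is a hypersurface or all of $Q$.

Let $\pi(C)$ be a hypersurface, with defining function $f$ near a smooth point. Since $f$ vanishes on $C$, (D1) shows that its Hamiltonian flow $\xi\mapsto\xi+t\,df$ preserves $C$. Being closed and conic, $C$ contains the zero covectors over $\pi(C)$. So it contains all multiples of $df$ there, and $\{f=0\}$ is characteristic.

Let $\pi(C)=Q$. Choose a smooth point $(x_0,\xi_0)$ of $C$ with $\xi_0\ne0$ at which $\pi|_C$ is a submersion. For a suitable splitting $x=(x',x'')$ of local coordinates, $C$ is given near this point by equations $p'_i=F_i(x,p'')$. The brackets of the functions $p_i'-F_i$ vanish on $C$ by (D1), and they do not involve $p'$, so they vanish identically. Following Jacobi, we apply the commuting Hamiltonian flows of these functions to the isotropic manifold $C\cap\{x'=x_0',\,p''=\xi_0''\}$. The result is a Lagrangian submanifold of $T^*Q$ that lies in $C$ and projects locally isomorphically to $Q$. It is the graph of some $df\ne0$, and the level sets of $f$ are characteristic.
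\end{proof}

\subsection{Generic conformal Killing tensors}
Fix a point $o\in Q$. Let $\mathcal A\subset\fW_\ell^\C$ be the set of those $k$ that have a characteristic hypersurface through $o$ whose conormal is either non-null at $o$ or null everywhere.

\begin{lemma}\label{codim}
The Zariski closure of $\mathcal A$ has codimension at least two.
\end{lemma}

\begin{proof}
We use a flat chart $\C^n$ centred at $o$. Modulo $L$, every product of $\ell$ conformal Killing vectors belongs to $\fW_\ell^\C$. We repeatedly use the following dimension count. If linear maps of rank at least $\rho$ depend polynomially on a point of a variety of dimension $d$, then the union of their kernels has closure of codimension at least $\rho-d$.

{\em Null hypersurfaces.} The null conormal directions at $o$ form one $\mathrm O(n,\C)$-orbit, of dimension $n-2$. So it suffices to find $n$ independent linear conditions on $k$ for one fixed direction. Take coordinates $(u,v,z_1,\ldots,z_{n-2})$ with $L=\sum p_{z_i}^2-4p_up_v$, and let the conormal at $o$ be $du$. The conormal bundle of a null hypersurface is Lagrangian and lies in $\{L=0\}$, so it is invariant under the Hamiltonian flow of $L$. Hence the hypersurface contains a piece of the $v$-axis and has conormal $du$ along it. By \eqref{char},
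\[
\partial k/\partial p_u\in\big(p_v,\textstyle\sum p_{z_i}^2\big)\quad\text{along the $v$-axis.}
\]
Consider the $n$ products of Killing vectors
\[
p_u^\ell,\qquad p_u^{\ell-1}p_{z_i},\qquad p_u^{\ell-1}(vp_{z_1}+2z_1p_u).
\]
On the $v$-axis their $p_u$-derivatives are non-zero multiples of $p_u^{\ell-1}$, $p_u^{\ell-2}p_{z_i}$ and $vp_u^{\ell-2}p_{z_1}$. These are linearly independent over $\C$ modulo the ideal, as required.

{\em Non-null hypersurfaces.} Put $m=n-1$. The non-null conormal directions form one orbit of dimension $m$, so we have to obtain codimension $m+2$ for one fixed direction. Take orthonormal coordinates $(y_1,\ldots,y_m,z)$ and consider graphs $z=F(y)$ with $F=O(|y|^2)$.

Let $\mathcal H$ be the space of harmonic polynomials of degree $\ell-1$ in $p_y$. Since $\ell\ge2$, we have $\dim\mathcal H\ge m$. For $\xi=dz$, the space $\mathcal H$ is a complement of the ideal $(L,\partial_\xi L)$ in degree $\ell-1$. The same holds for nearby $\xi$, because $L$ and $\partial_\xi L$ are coprime and so the ideal has constant dimension in each degree. Let $\beta_F(k)(y)\in\mathcal H$ be the component of $\partial_\xi k$ at the point $(y,F(y))$, with $\xi=dz-dF$. The graph is characteristic if and only if $\beta_F(k)=0$.

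The $j$-jet of $\beta_F(k)$ at $y=0$ is linear in $k$ and polynomial in the Taylor coefficients of $F$ of orders $2,\ldots,j+1$. Moreover, if the coefficients of $k$ are homogeneous of degree $i$ in $(y,z)$, then
\begin{equation}\label{lead}
\beta_F(k)=\beta_0(k)+O(|y|^{i+1}).
\end{equation}
For $a\in\mathcal H$ we have
\[
\beta_0(p_za)=a,\qquad\beta_0\big((y_ip_z-zp_{y_i})a\big)=y_ia.
\]
By \eqref{lead}, the map sending $k$ to the $1$-jet of $\beta_F(k)$ is onto for every $F$, so its rank is at least $m(m+1)$. It depends on $m(m+1)/2$ coefficients of $F$. This gives codimension at least $m(m+1)/2$, which is at least $m+2$ when $m\ge3$.

For $m=2$ we need codimension $4$. We use the map sending $k$ to the $2$-jet of $\beta_F(k)$, which depends on $3+4=7$ coefficients of $F$. Replace $y$ by coordinates $(u,v)$ with $L=p_z^2-4p_up_v$, so that $\mathcal H$ has the basis $p_u^{\ell-1},p_v^{\ell-1}$. The functions
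\[
\eta_1=up_z+2zp_v,\quad\eta_2=vp_z+2zp_u,\quad\zeta_1=up_u+\tfrac12zp_z,\quad\zeta_2=vp_v+\tfrac12zp_z
\]
are conformal Killing vectors. The map $\beta_0$ sends the four products $\eta_i\zeta_1p_u^{\ell-2}$ and $\eta_i\zeta_2p_v^{\ell-2}$ to
\[
u^2p_u^{\ell-1},\qquad uv\,p_u^{\ell-1},\qquad uv\,p_v^{\ell-1},\qquad v^2p_v^{\ell-1}.
\]
Together with the six independent $1$-jets, \eqref{lead} shows that the rank is at least $10$ for every $F$. For $F=v^3/3$ we have $\xi=dz-v^2dv$, and so in addition
\[
\beta_F(p_u^{\ell-1}p_v)=-v^2p_u^{\ell-1}.
\]
For this $F$ the rank is at least $11$. The same then holds outside a subvariety of dimension at most $6$ in the space of coefficients. So the codimension is at least $\min(11-7,\,10-6)=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoB}]
The closure $\bar{\mathcal A}$ is invariant under the stabiliser of $o$ in $G=\mathrm O(\V_\C)$. Hence
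\[
\mathcal Y=\{(\gamma\cdot o,\gamma\cdot k)\mid\gamma\in G,\ k\in\bar{\mathcal A}\}\subset Q\times\fW^\C_\ell
\]
is a closed subvariety, of dimension at most $n+\dim\fW_\ell-2$ by Lemma~\ref{codim}. A characteristic hypersurface of $k$ is either null everywhere or non-null on an open subset. If $k$ has one, the fibre of $\mathcal Y$ over $k$ therefore has dimension at least $n-1$. The tensors $k$ with such a fibre lie in a subvariety of dimension at most $\dim\fW_\ell-1$. Take a non-zero polynomial that vanishes on this subvariety, and let $\Delta$ be its squared modulus on $\fW_\ell$. The theorem now follows from Proposition~\ref{hyp}.
\end{proof}

\section{Limits of Killing scales}\label{lim-sec}

The example for Theorem~\ref{theoC} uses H\'enon's cubic integral of the periodic Toda lattice \cite{Henon} and the familiar harmonic limit of that system. For cubic integrals as Killing tensors of Jacobi metrics, see \cite{KR}. In the limit the trace-free part of the Killing tensor stays fixed, while its trace part diverges.

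\begin{proof}[Proof of Theorem~\ref{theoC}]
Let $j$ run through $1,2,3$ cyclically. On $\rr^n$ put
\[
a_j=e^{t(x_{j+1}-x_{j+2})},\qquad U_t=t^{-2}\sum_j(a_j-1),\qquad V_t=1-U_t .
\]
The function $U_t$ is analytic at $t=0$, with $U_0=\frac12\sum_j(x_{j+1}-x_{j+2})^2$. On a small ball about the origin, $V_t>0$ for $|t|<1$. Put $e=p_1+p_2+p_3$, and let $k$ be the trace-free part of $p_1p_2p_3\,e^{\ell-3}$. It has constant coefficients, so it is conformal Killing.

Where $V_t>0$, the Hamiltonians $\frac12|p|^2+U_t$ and $H_t=|p|^2/(2V_t)$ take the value $1$ on the same hypersurface, and so have the same unparametrised trajectories there. Hence a homogeneous polynomial in $p$ is a Killing tensor of $g_t=V_t|dx|^2$ if and only if it is constant along the trajectories of $\frac12|p|^2+U_t$ of energy $1$.

For $t\ne0$ these trajectories satisfy
\[
\dot a_j=t(p_{j+1}-p_{j+2})a_j,\qquad\dot p_j=t^{-1}(a_{j+1}-a_{j+2}).
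\]
So $e$ is conserved, and $p_1p_2p_3$ and $t^{-2}\sum a_jp_j$ have the same derivative, namely $t^{-1}\sum a_jp_j(p_{j+1}-p_{j+2})$. Therefore
\[
r_t=\Big(p_1p_2p_3-t^{-2}H_t\sum_ja_jp_j\Big)e^{\ell-3}
\]
is a Killing tensor of $g_t$ with trace-free part $k$.

Now let $t=0$. Write $x=(w,z)$, where $w$ is the component in the plane $\{x_1+x_2+x_3=0\}\subset\rr^3$ and $z\in\rr^{n-2}$ is the orthogonal component. Then $U_0=\frac32|w|^2$, and $g_0$ is an analytic metric on the simply connected cylinder $\{U_0<1\}$. Suppose that $g_0$ has a local Killing tensor $r$ with trace-free part $k$. By (K2), $r$ extends to the cylinder, and by analyticity its trace-free part is still $k$.

The commuting operators $\partial/\partial z_i$ act on the finite-dimensional space of Killing tensors of rank $\ell$. They commute with taking trace-free parts, and they annihilate $k$. So we may replace $r$ by its component in their joint generalised kernel, and then $r$ is a polynomial in $z$.

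A trajectory of energy $1$ with $p_z\ne0$ stays in the cylinder for all time. Along it $z$ moves with constant velocity, and $w$ oscillates harmonically with half-period $T=\pi/\sqrt3$. Thus
\[
r(w,z,p_w,p_z)=r(-w,z+\nu Tp_z,-p_w,p_z)\quad\text{for all odd integers }\nu .
\]
The right-hand side is a polynomial in $\nu$, so the identity also holds for $\nu=0$. By homogeneity and continuity, $r$ is invariant under the isometry $w\mapsto-w$, and hence so is $k$. However, the part of $p_1p_2p_3\,e^{\ell-3}$ that is odd in $p_w$ is
\[
(p_1-\tfrac e3)(p_2-\tfrac e3)(p_3-\tfrac e3)\,e^{\ell-3}.
\]
This is a product of non-zero linear forms, so it is not divisible by the irreducible polynomial $|p|^2$. Hence $k$ is not invariant, a contradiction.
\end{proof}

\end{document}
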